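\documentclass[12pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

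\begin{document}

\title{On intersecting shadows and the complete intersection theorem for product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge t\ge1$ be integers and $\frac12\ge p_1\ge\dots\ge p_n>0$.
Form a random subset of $[n]$ by taking each $i$ independently with probability $p_i$.
How likely can it be to fall into a family in which any two sets share at least $t$ elements?
For equal $p_i$ the answer is given by the complete intersection theorem of Ahlswede and Khachatrian.

Our main result, Theorem~\ref{th:main}, answers the question for all $n$, $t$ and $p_1,\dots,p_n$: one of the Frankl families $\{A:|A\cap[t+2r]|\ge t+r\}$ is always optimal.
This solves the diametric problem in Hamming spaces with alphabets of arbitrary, unequal sizes.
We also extend Katona's intersecting shadow theorem to arbitrary weights, with the best possible constant.
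\end{abstract}

\section{Introduction}
\label{sec:1}

Let $n\ge t$ be positive integers and $[n]=\{1,\dots,n\}$.
We write $2^{[n]}$ for the power set and $\binom{[n]}k$ for the family of $k$-subsets of $[n]$.
A family $\cF$ is \emph{$t$-intersecting} if any two of its members, equal or not, have at least $t$ common elements; for $t=1$ we say \emph{intersecting}.
The basic examples are the \emph{Frankl families} \cite{F78}
$$
\cA_r=\bigl\{A\subset[n]:|A\cap[t+2r]|\ge t+r\bigr\},\qquad 0\le r\le (n-t)/2.
$$
For $\cF\subset\binom{[n]}k$ let $\partial^j\cF$ be the family of all sets obtained by deleting $j$ elements from a member of $\cF$.

\begin{theorem}[Intersecting Shadow Theorem \cite{Ka}]
\label{th:katona}
If $\cF\subset\binom{[n]}k$ is $t$-intersecting and $1\le j\le t$, then
\begin{equation}
\label{eq:katona}
|\partial^j\cF|\ge|\cF|\binom{2k-t}{k-j}\Bigm/\binom{2k-t}{k}.
\end{equation}
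\end{theorem}

Frankl and Katona \cite{FK} and Liu and Mubayi \cite{LM} improved \eqref{eq:katona} for large families, the Frankl families serving as extremal examples.
The original purpose of Theorem~\ref{th:katona} was to find the largest $t$-intersecting subfamily of $2^{[n]}$, which is $\cA_{\lfloor(n-t)/2\rfloor}$.
This is the case $p_1=\dots=p_n=\frac12$ of the following question.
For $\mathbf p=(p_1,\dots,p_n)$ put
$$
\mu_{\mathbf p}(\cF)=\sum_{A\in\cF}\ \prod_{i\in A}p_i\prod_{i\in[n]\setminus A}(1-p_i).
$$
What is the maximum of $\mu_{\mathbf p}(\cF)$ over all $t$-intersecting families?

For equal probabilities the answer is the measure form of the celebrated theorem of Ahlswede and Khachatrian \cite{AK1}.

\begin{theorem}[Complete Intersection Theorem; see \cite{AK2}, \cite{BE}, \cite{DS}, \cite{Fi}]
\label{th:AK}
If $p_1=\dots=p_n\le\frac12$ and $\cF\subset2^{[n]}$ is $t$-intersecting, then $\mu_{\mathbf p}(\cF)\le\max_r\mu_{\mathbf p}(\cA_r)$.
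\end{theorem}

For unequal probabilities, the results we are aware of concern either $t=1$ (Fishburn, Frankl, Freed, Lagarias and Odlyzko \cite{FFFLO}) or ranges in which $\cA_0$ is optimal (cf.\ \cite{BE}, \cite{PT}).
The proofs of Theorem~\ref{th:AK} average over the elements of the ground set, and this loses too much once the elements have different probabilities.

In this paper we remove the symmetry from both theorems.
Fix weights $\alpha_1\ge\dots\ge\alpha_n>0$ and define
$$
w(A)=\prod_{i\in A}\alpha_i,\qquad w(\cF)=\sum_{A\in\cF}w(A),\qquad e_j(m)=w\left(\binom{[m]}j\right).
$$

\begin{theorem}
\label{th:shadow}
Let $1\le j\le t\le k$ and $n\ge 2k-t$.
If $\cF\subset\binom{[n]}k$ is $t$-intersecting, then
\begin{equation}
\label{eq:shadow}
w(\partial^j\cF)\ge w(\cF)\cdot\min_{0\le r\le k-t}\frac{e_{t+r-j}(t+2r)}{e_{t+r}(t+2r)}.
\end{equation}
For every non-increasing positive sequence with $\sum\alpha_i=\infty$, the constant is best possible as $n\to\infty$.
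\end{theorem}

When all weights are $1$, the minimum is attained at $r=k-t$ and we get \eqref{eq:katona}.

When a measure $\mu_{\mathbf p}$ is given we always take $\alpha_i=p_i/(1-p_i)$.
Then $\mu_{\mathbf p}$ is a constant multiple of $w$, and $p_i\le\frac12$ means $\alpha_i\le1$.
For $r\ge1$ and $m=t+2r\le n$ define
\begin{equation}
\label{eq:delta}
\delta_r=\alpha_{m-1}\alpha_m\,e_{t+r-2}(m-2)-e_{t+r-1}(m-2).
\end{equation}
Listing the sets that lie in just one of $\cA_r$ and $\cA_{r-1}$, we see that
\begin{equation}
\label{eq:diff}
w(\cA_r)-w(\cA_{r-1})=\delta_r\prod_{i>m}(1+\alpha_i).
\end{equation}
We can now state the main result.

\begin{theorem}
\label{th:main}
Suppose that $n\ge t\ge1$, $\frac12\ge p_1\ge\dots\ge p_n>0$ and $\cF\subset2^{[n]}$ is $t$-intersecting.
Then
\begin{equation}
\label{eq:main}
\mu_{\mathbf p}(\cF)\le\max_{0\le r\le(n-t)/2}\mu_{\mathbf p}(\cA_r).
\end{equation}
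The maximum is attained at the largest $r$ with $\delta_r>0$, and at $r=0$ if there is no such $r$.
If $p_1<\frac12$, then equality in \eqref{eq:main} holds only for families isomorphic to some $\cA_r$.
\end{theorem}

The choice $p_i=1/q_i$ settles the diametric problem for an arbitrary product of finite alphabets.

\begin{corollary}
\label{cor:hamming}
Let $2\le q_1\le\dots\le q_n$ be integers.
Suppose that any two sequences in $C\subset[q_1]\times\dots\times[q_n]$ agree in at least $t$ positions.
Then $|C|\le\max_r|C_r|$, where $C_r$ consists of the sequences having at least $t+r$ ones in the first $t+2r$ positions.
\end{corollary}

Each $C_r$ satisfies the hypothesis, so the bound is exact.
For $q_1=\dots=q_n$ the statement was conjectured by Frankl and F\"uredi \cite{FF} and proved by Ahlswede and Khachatrian \cite{AK2}; see also Frankl and Tokushige \cite{FT}.
For unequal alphabets with $q_1>t+1$ it follows from a theorem of Pach and Tardos \cite{PT} on pairs of families.

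One might hope that Theorem~\ref{th:main} needs only the monotonicity of the weights and not their product form.
For $t=1$ this is so: in every down-set, the sets through some fixed element form a largest intersecting subfamily.
Chv\'atal \cite{C} proved this for shifted down-sets, and Chang, Liu and Liu \cite{CLL} proved it in general.
For $t\ge2$ the analogue fails already for shifted down-sets.

\begin{example}
\label{ex}
Let $t\ge2$, $r\ge1$, $m=t+2r$, $Y=[t+r-1]$, $L=\binom{t+r-1}{t-1}$ and $n=m+L$.
Define
\begin{align*}
\cD&=2^{[m]}\cup\bigl\{A\cup\{x\}:A\subset Y,\ m<x\le n\bigr\},\\
\cB&=\bigl\{A\in\cA_r:|A\cap Y|\ge t\bigr\}\cup\bigl\{A\subset[n]:Y\subset A\bigr\}.
\end{align*}
Then $\cD$ is a shifted down-set and $\cB$ is $t$-intersecting.
\end{example}

\begin{proposition}
\label{prop:ex}
For $r>r_0(t)$ we have $|\cB\cap\cD|>|\cA\cap\cD|$ for every family $\cA$ isomorphic to a Frankl family.
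\end{proposition}

Here is the plan of the paper.
Section~\ref{sec:2} collects facts on shifting and on weighted layers, and compares the Frankl families with each other.
Theorem~\ref{th:shadow} is proved in Section~\ref{sec:3}.
Section~\ref{sec:4} contains the main new tools, two results on enlarging an intersecting family.
The first of them, Theorem~\ref{th:enlarge}, is a weighted strengthening of a case of Theorem~\ref{th:katona}.

In Section~\ref{sec:5} we prove Theorem~\ref{th:main}.
The frame of the proof consists of the generating set method \cite{AK1} and the pushing-pulling method \cite{AK3} of Ahlswede and Khachatrian, combined as in Filmus \cite{Fi}.
The results of Section~\ref{sec:4} take over at the two points where these methods depend on symmetry.
Section~\ref{sec:6} gives the short proofs of Corollary~\ref{cor:hamming} and Proposition~\ref{prop:ex}, and an open problem.

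\section{Preliminaries}
\label{sec:2}

We write $A+y$ for $A\cup\{y\}$ when $y\notin A$, and $A-y$ for $A\setminus\{y\}$ when $y\in A$.
Also $\cH+y=\{H+y:H\in\cH\}$.

For $x<y$ the shift $S_{xy}$ of \cite{EKR} replaces $A\in\cF$ by $A-y+x$ whenever $y\in A$, $x\notin A$ and $A-y+x\notin\cF$.
A family is \emph{shifted} if no shift changes it.
The following facts are standard (see \cite{F87}).
Shifts preserve the $t$-intersecting property, finitely many of them make any family shifted, and
\begin{equation}
\label{eq:shiftshadow}
\partial^jS_{xy}(\cF)\subset S_{xy}(\partial^j\cF).
\end{equation}
Since $\alpha_x\ge\alpha_y$, we also have $w(S_{xy}(\cF))\ge w(\cF)$.

\begin{proposition}[\cite{F78}]
\label{prop:walk}
If $\cF\subset\binom{[n]}k$ is shifted and $t$-intersecting, then each $F\in\cF$ satisfies $|F\cap[t+2h]|\ge t+h$ for some $0\le h\le k-t$.
\end{proposition}

Next let $Y$ be a finite set with positive weights $z_y$, the smallest being $z_{\min}$ and the largest $z_{\max}$.
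Define $z(A)$ and $z(\cH)$ in the same way as $w(A)$ and $w(\cH)$, and put $E_j=z\bigl(\binom Yj\bigr)$.
It is known that consecutive layers have the normalized matching property with respect to $z$ (Harper \cite{H}, Hsieh and Kleitman \cite{HK}).
We need an explicit matching, because of the bound (iii) below.

\begin{lemma}
\label{lem:coupling}
Let $1\le r\le|Y|$.
There are numbers $c(y,Z)\ge0$, for $y\in Z\in\binom Yr$, with the following properties.

\smallskip
{\rm(i)} $\sum_{y\in Z}c(y,Z)=1$ for all $Z\in\binom Yr$.

\smallskip
{\rm(ii)} $\sum_{y\in Y\setminus R}z_y\,c(y,R+y)=E_r/E_{r-1}$ for all $R\in\binom Y{r-1}$.

\smallskip
{\rm(iii)} $c(y,Z)\le z_{\max}/(rz_{\min})$.
\end{lemma}

\begin{proof}
Put
$$
c(y,Z)=\frac1{E_{r-1}}\sum_{U\in\binom{Y-y}{r-1}}\frac{z(U)}{|Z\setminus U|}.
$$
When we sum over $y\in Z$, each $U\in\binom Y{r-1}$ occurs $|Z\setminus U|$ times.
This gives (i).

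For (ii) substitute $W=U+y$.
Then $z_yz(U)=z(W)$ and $|(R+y)\setminus U|=|R\setminus W|+1=|W\setminus R|$.
Each $W\in\binom Yr$ occurs once for every $y\in W\setminus R$, so the sum equals $E_r/E_{r-1}$.

For (iii) let $y,y'\in Z$.
Interchanging $y$ and $y'$ preserves $|Z\setminus U|$ and changes $z(U)$ by a factor of at most $z_{\max}/z_{\min}$.
Hence $c(y,Z)\le(z_{\max}/z_{\min})\,c(y',Z)$.
Now average over $y'\in Z$ and use (i).
\end{proof}

\begin{corollary}
\label{cor:layers}
Let $1\le r\le|Y|$, $\rho_j=E_j/E_{j-1}$ and $\cH\subset\binom Yr$.
Then
\begin{gather}
\label{eq:nm}
z(\partial^1\cH)/E_{r-1}\ge z(\cH)/E_r,\\
\label{eq:rho1}
r\rho_r\le(|Y|-r+1)z_{\max},\\
\label{eq:rho2}
z_{\min}\le r\rho_r-(r+1)\rho_{r+1}\le z_{\max}.
\end{gather}
\end{corollary}

\begin{proof}
Choose $Z\in\binom Yr$ with probability $z(Z)/E_r$, and then $y\in Z$ with probability $c(y,Z)$.
By (ii), the set $R=Z-y$ takes each value with probability $z(R)/E_{r-1}$.
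As $Z\in\cH$ implies $R\in\partial^1\cH$, we get \eqref{eq:nm}.

The expectation of $\sum_{x\notin R}z_x$ is $r\rho_r$, which gives \eqref{eq:rho1}.
The expectation of $\sum_{x\notin Z}z_x$ is $(r+1)\rho_{r+1}$.
The two sums differ by $z_y$, which gives \eqref{eq:rho2}.
\end{proof}

As a first application we show that the sequence $w(\cA_r)$ is unimodal.

\begin{proposition}
\label{prop:unimodal}
Suppose that $t\ge2$, $r\ge1$, $t+2r+2\le n$ and $\alpha_1\le1$.
If $\delta_r\le0$ then $\delta_{r+1}\le0$.
If moreover $\alpha_1<1$, then $\delta_{r+1}<0$.
\end{proposition}

\begin{proof}
Put $\ell=t+2r-2$ and $a=t+r-1$, so that $2\le a\le\ell$.
Let $\rho_j=e_j(\ell)/e_{j-1}(\ell)$, $u=\alpha_{\ell+1}$, $v=\alpha_{\ell+2}$ and $\lambda=v^2$.
The assumption says that $\rho_a\ge uv$, hence $\rho_a\ge\lambda$.
By \eqref{eq:rho2},
$$
(a+1)\rho_{a+1}\ge a\lambda-1\qquad\text{and}\qquad(a-1)\rho_{a-1}\ge a\lambda+v.
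$$
Therefore
\begin{equation}
\label{eq:two}
\rho_{a+1}-\lambda\ge-\frac{1+\lambda}{a+1},\qquad
1-\frac{\lambda}{\rho_{a-1}}\ge\frac{1+v}{av+1}\ge\frac{1+\lambda}{a+1},
\end{equation}
and the last inequality is strict if $v<1$.

We have $\alpha_{\ell+3}\alpha_{\ell+4}\le\lambda$ and $e_j(\ell+2)=e_j(\ell)+(u+v)e_{j-1}(\ell)+uve_{j-2}(\ell)$.
Consequently
\begin{align*}
\frac{-\delta_{r+1}}{e_{a-1}(\ell)}
&\ge\frac{e_{a+1}(\ell+2)-\lambda e_a(\ell+2)}{e_{a-1}(\ell)}\\
&=\lambda(\rho_{a+1}-\lambda)+(\rho_a-\lambda)(\rho_{a+1}-\lambda+u+v)+uv\Bigl(1-\frac\lambda{\rho_{a-1}}\Bigr).
\end{align*}
The middle term is non-negative because $u+v\ge\lambda$.
Since $uv\ge\lambda$, both assertions follow from \eqref{eq:two}.
\end{proof}

\section{The proof of Theorem \ref{th:shadow}}
\label{sec:3}

Let $\gamma$ be the minimum in \eqref{eq:shadow} and put $\Phi(\cF)=\gamma w(\cF)-w(\partial^j\cF)$.
Choose a $t$-intersecting $\cF\subset\binom{[n]}k$ maximizing $\Phi$ and, subject to this, minimizing $\sum_{F\in\cF}\sum_{i\in F}i$.
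We have to show that $\Phi(\cF)\le0$.

A shift may increase the weight of the shadow, so the reduction to shifted families needs an argument.

\begin{claim}
$\cF$ is shifted.
\end{claim}

\begin{proof}
Suppose that $S_{xy}$ moves a non-empty subfamily $\cM$ of $\cF$.
Let $\cM'$ be the subfamily that it moves in $\partial^j\cF$.
If $G\in\cM'$ were contained in some $F\in\cF\setminus\cM$, then $x\in F$ or $F-y+x\in\cF$.
In both cases $G-y+x\in\partial^j\cF$, so $G$ would not move.
Hence $\cM'$ is disjoint from $\partial^j(\cF\setminus\cM)$.
Now $\Phi(\cF\setminus\cM)\le\Phi(\cF)$ gives $w(\cM')\le\gamma w(\cM)$.
By \eqref{eq:shiftshadow},
$$
\Phi(S_{xy}(\cF))-\Phi(\cF)\ge\Bigl(\frac{\alpha_x}{\alpha_y}-1\Bigr)\bigl(\gamma w(\cM)-w(\cM')\bigr)\ge0,
$$
contradicting the choice of $\cF$.
\end{proof}

We now use the partition by tails from \cite{F91} and \cite{FK}.
For $F\in\cF$ let $h$ be the largest integer allowed in Proposition~\ref{prop:walk}.
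Then $|F\cap[t+2h]|=t+h$.
Call $T=F\setminus[t+2h]$ the tail of $F$.

Let $G$ arise from $F$ by deleting $j$ elements of $F\cap[t+2h]$.
Then $h$ is the largest integer not exceeding $k-t$ with $|G\cap[t+2h]|\ge t+h-j$.
So $G$ determines both $h$ and $T$.

For each pair $(h,T)$ let $\cH_{h,T}\subset\binom{[t+2h]}{t+h}$ consist of the sets $F\setminus T$, where $F$ runs over the members with these parameters.
Applying \eqref{eq:nm} $j$ times, we obtain
$$
w(\partial^j\cF)\ge\sum_{h,T}w(T)\,w(\partial^j\cH_{h,T})
\ge\sum_{h,T}w(T)\,w(\cH_{h,T})\frac{e_{t+h-j}(t+2h)}{e_{t+h}(t+2h)}\ge\gamma w(\cF).
$$
This proves \eqref{eq:shadow}.

Finally, suppose that $\sum\alpha_i=\infty$ and take $\cF=\cA_r\cap\binom{[n]}k$.
Let $W_i$ be the total weight of the $i$-subsets of $[n]\setminus[t+2r]$.
For fixed $i$ we have $W_{i-1}=o(W_i)$ as $n\to\infty$.
Thus $w(\cF)\sim e_{t+r}(t+2r)W_{k-t-r}$ and $w(\partial^j\cF)\sim e_{t+r-j}(t+2r)W_{k-t-r}$.
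So $\gamma$ cannot be increased.
\hfill$\square$

\section{Enlarging an intersecting family}
\label{sec:4}

Given an intersecting family, consider the sets that could be added to it one at a time.
How large a share of them can be added simultaneously?
In a vertex-transitive setting, a random copy of an extremal family gives a good answer (cf.\ Zhang \cite{Z}).
We need the same share without the symmetry.

\begin{theorem}
\label{th:enlarge}
Let $y_0\notin Y$, $1\le r\le|Y|$ and $\beta>0$.
Let weights be given with $z_{y_0}=1$ and $\beta\le z_y\le1$ for $y\in Y$.
Assume that $\beta E_r\le E_{r-1}$, where $E_j=z\bigl(\binom Yj\bigr)$.
Suppose that $\cI\subset\binom{Y+y_0}r$ satisfies
\begin{equation}
\label{eq:compressed}
I-y+y_0\in\cI\qquad\text{whenever }\ y\in I\in\cI,\ y_0\notin I.
\end{equation}
Let $\cG$ be the family of $r$-subsets of $Y+y_0$ that are not in $\cI$ and meet all members of $\cI$.
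Then there is an intersecting family $\cK\subset\cG$ with
$$
z(\cK)\ge\frac\beta{1+\beta}\,z(\cG).
$$
\end{theorem}

\begin{proof}
Put $\cZ=\{Z\in\cG:y_0\notin Z\}$ and $\cR=\{R\subset Y:R+y_0\in\cG\}$.
Let $M$ be the largest weight of an intersecting subfamily of $\cG$.
The family $\cR+y_0$ shows that $M\ge z(\cR)$.
As $z(\cG)=z(\cR)+z(\cZ)$, it is enough to prove
\begin{equation}
\label{eq:goal}
M\ge\beta z(\cZ).
\end{equation}

For $Z=R+y\in\binom Yr$ put $\kappa(R,Z)=\beta z(Z)c(y,Z)$, and let $\kappa(R,Z)=0$ if $R\not\subset Z$.
By Lemma~\ref{lem:coupling} and the assumptions,
\begin{equation}
\label{eq:kappa}
\sum_R\kappa(R,Z)=\beta z(Z),\qquad\sum_Z\kappa(R,Z)\le z(R),
\end{equation}
and for $R\subset Z$,
\begin{equation}
\label{eq:kappa2}
\kappa(R,Z)\le z(Z)/r\le z(R)/r.
\end{equation}

Let $y\in Z\in\cZ$.
The set $Z-y+y_0$ meets every $I\in\cI$.
Indeed, otherwise $I\cap Z=\{y\}$ and $y_0\notin I$, so $I-y+y_0\in\cI$ would be disjoint from $Z$.
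Hence either $Z-y\in\cR$ or $Z-y+y_0\in\cI$.
In the second case call $y$ \emph{special} for $Z$, and let $b(Z)$ be the number of special elements.

For $R\in\cR$ define the slack
$$
s(R)=z(R)-\sum_{Z\in\cZ}\kappa(R,Z)\ge0.
$$
Summing the first relation of \eqref{eq:kappa} over $Z\in\cZ$ and using \eqref{eq:kappa2} for the special elements, we get
\begin{equation}
\label{eq:balance}
\beta z(\cZ)\le z(\cR)-\sum_{R\in\cR}s(R)+\frac1r\sum_{Z\in\cZ}b(Z)z(Z).
\end{equation}

For $1\le b\le r$ define
\begin{align*}
\cZ_b&=\{Z\in\cZ:b(Z)\ge b\},\\
\cR_b&=\{R\in\cR:R\cap Z=\emptyset\text{ for some }Z\in\cZ_b\},\\
\cK_b&=\cZ_b\cup\bigl((\cR\setminus\cR_b)+y_0\bigr).
\end{align*}
If $y$ is special for $Z$, then $Z-y+y_0\in\cI$ meets all members of $\cG$.
Consequently
\begin{equation}
\label{eq:special}
Z-y\ \text{ meets all members of }\cZ.
\end{equation}
So $\cZ_b$ is intersecting, and then so is $\cK_b$.

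\begin{claim}
\label{cl:slack}
If $R\in\cR_b$ then $s(R)\ge b\,z(R)/r$.
\end{claim}

\begin{proof}
Take $Z\in\cZ_b$ disjoint from $R$.
If $R+x\in\cZ$, then by \eqref{eq:special} we have $x\in Z-y$ for every special $y$.
This leaves at most $r-b$ choices for $x$.
By \eqref{eq:kappa2} each of them contributes at most $z(R)/r$ to the sum defining $s(R)$.
\end{proof}

By the claim, a given $R$ lies in $\cR_b$ for at most $rs(R)/z(R)$ values of $b$.
A given $Z$ lies in $\cZ_b$ for exactly $b(Z)$ values of $b$.
Therefore
$$
M\ge\frac1r\sum_{b=1}^rz(\cK_b)\ge z(\cR)-\sum_{R\in\cR}s(R)+\frac1r\sum_{Z\in\cZ}b(Z)z(Z).
$$
Together with \eqref{eq:balance} this proves \eqref{eq:goal}.
\end{proof}

\begin{rema}
Let $\cF\subset\binom{[2k-t+1]}k$ be shifted and $t$-intersecting, and let $\cI$ consist of the complements of its members.
Then $r=k-t+1$, and the $r$-sets disjoint from some member of $\cI$ form exactly $\partial^{t-1}\cF$.
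Take unit weights, $y_0=2k-t+1$ and $\beta=r/k$.
The Erd\H os--Ko--Rado Theorem \cite{EKR}, applied to $\cI\cup\cK$, gives $|\partial^{t-1}\cF|\ge\frac k{k-t+1}|\cF|$.
This is \eqref{eq:katona} for $j=t-1$ on this ground set.
\end{rema}

The non-uniform counterpart of Theorem~\ref{th:enlarge} is much simpler.

\begin{lemma}
\label{lem:cube}
Let $J\subset[n]$, $y\in J$ and $\alpha_y\le1$.
Let $\cV\subset\cU$ be up-sets in $2^J$ such that every member of $\cV$ meets every member of $\cU$.
Then $\cX=\cU\setminus\cV$ has an intersecting subfamily $\cK$ with $w(\cK)\ge\alpha_y\,w(\cX\setminus\cK)$.
\end{lemma}

\begin{proof}
Partition $\cX$ into $\cE$, $\cE+y$, $\cX^+$ and $\cX^-$, where
\begin{align*}
\cE&=\{X\in\cX:y\notin X,\ X+y\in\cX\},\\
\cX^+&=\{X\in\cX:y\in X,\ X-y\notin\cX\},\\
\cX^-&=\{X\in\cX:y\notin X,\ X+y\notin\cX\}.
\end{align*}
The family $(\cE+y)\cup\cX^+$ is intersecting, as all its members contain $y$.
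If $X\in\cX^-$ then $X+y\in\cV$, so $X$ meets all members of $\cE\cup\cX^-$.
Hence $(\cE+y)\cup\cX^-$ is intersecting too.
Let $\cK$ be the heavier of these two families.
Then
$$
w(\cK)=\alpha_yw(\cE)+\max w(\cX^\pm)\ge\alpha_y\bigl(w(\cE)+\min w(\cX^\pm)\bigr)=\alpha_yw(\cX\setminus\cK).\qedhere
$$
\end{proof}

\section{The proof of Theorem \ref{th:main}}
\label{sec:5}

By continuity it suffices to prove \eqref{eq:main} for $p_1<\frac12$.
So assume $\alpha_1<1$.
Call a $t$-intersecting family \emph{optimal} if it has maximum weight.
An optimal family is maximal under inclusion, hence an up-set, and its shifts are optimal as well.

Let $\cF$ be optimal and shifted.
We shall show that $\cF=\cA_r$ for some $r$.
Let $m$ be the least integer such that membership of $A$ in $\cF$ depends only on $A\cap[m]$.
Then $\cF\cap2^{[m]}$ is optimal on the ground set $[m]$, so we may assume that $\cF\subset2^{[m]}$.

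Our plan is as follows.
Modifying $\cF$ at the last element $m$ will show that $m=t+2r$ and $\delta_r\ge0$.
If $\cF\ne\cA_r$, then modifying $\cF$ at the first element where its symmetry breaks will show that $\delta_{r'}\le0$ for some $r'<r$.
This contradicts Proposition~\ref{prop:unimodal}.

\medskip
Define
$$
\cF_0=\{A\in\cF:m\notin A\},\qquad\cG=\{P\subset[m-1]:P+m\in\cF,\ P\notin\cF\}.
$$
By the choice of $m$, the family $\cG$ is non-empty.
Also
\begin{equation}
\label{eq:wF}
w(\cF)=(1+\alpha_m)w(\cF_0)+\alpha_mw(\cG).
\end{equation}
Every member of $\cG$ meets every member of $\cF_0$ in at least $t$ elements.

Suppose that $P,P'\in\cG$ and $|P\cap P'|<t$.
Then $|P\cap P'|=t-1$.
If some $y\in[m-1]$ were outside $P\cup P'$, then $P+y\in\cF$ would meet $P'+m$ in only $t-1$ elements.
Thus
\begin{equation}
\label{eq:conflict}
P\cup P'=[m-1]\qquad\text{and}\qquad|P|+|P'|=m+t-2.
\end{equation}

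\begin{claim}
\label{cl:middle}
We have $m=t+2r$ for some $r\ge0$, and all members of $\cG$ have size $t+r-1$.
\end{claim}

\begin{proof}
Let $\cG_i$ be the family of $i$-sets in $\cG$.
Suppose that $\cG_i\ne\emptyset$ and that $j=m+t-2-i$ differs from $i$.
By \eqref{eq:conflict}, adding $\cG_i$ to $\cF$ and removing $\cG_j+m$ gives a $t$-intersecting family.
The same holds with $i$ and $j$ interchanged.
The two changes of weight add up to $(1-\alpha_m)(w(\cG_i)+w(\cG_j))>0$, contradicting optimality.
\end{proof}

If $r=0$ then $\cF=\cA_0$.
From now on let $r\ge1$.
If $\cK\subset\cG$ is $t$-intersecting, then so is $(\cF_0\cup\cK)\cup((\cF_0\cup\cK)+m)$.
Comparing its weight with \eqref{eq:wF}, we get
\begin{equation}
\label{eq:opt}
w(\cK)\le\frac{\alpha_m}{1+\alpha_m}\,w(\cG)\qquad\text{for every $t$-intersecting }\cK\subset\cG.
\end{equation}
By \eqref{eq:conflict} this applies to $\{P\in\cG:y\notin P\}$ for each $y\in[m-1]$.
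Every $P\in\cG$ omits $r$ of these $m-1$ elements.
Averaging over $y$ gives $r/(m-1)\le\alpha_m/(1+\alpha_m)$, that is,
\begin{equation}
\label{eq:alpha}
\alpha_m\ge\frac r{t+r-1}.
\end{equation}
Since $\alpha_m<1$, it follows that $t\ge2$.

For equal weights \eqref{eq:alpha} is equivalent to $\delta_r\ge0$.
In general it is weaker, and we need Theorem~\ref{th:enlarge}.
Put $\cH=\cF\cap\binom{[m-1]}{t+r-1}$.

\begin{claim}
\label{cl:structure}
$\cG$ consists exactly of the sets $P\in\binom{[m-1]}{t+r-1}\setminus\cH$ with $|P\cap H|\ge t$ for all $H\in\cH$.
\end{claim}

\begin{proof}
The members of $\cG$ have this property because $\cH\subset\cF_0$.

Conversely, let $P\in\binom{[m-1]}{t+r-1}$ lie in neither $\cH$ nor $\cG$.
Then $P+m\notin\cF$.
By maximality, some $A\in\cF$ meets $P+m$ in at most $t-1$ elements.
As $\cF$ is an up-set, we may assume that $A=([m-1]\setminus P)\cup S$ with $S\subset P+m$ and $|S|=t-1$.
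If $m\in S$, shiftedness allows us to replace $m$ by an element of $P\setminus S$.
Now $A\in\cH$ and $|A\cap P|=t-1$.
\end{proof}

\begin{proposition}
\label{prop:delta}
$\delta_r\ge0$.
\end{proposition}

\begin{proof}
Put $Y=[m-2]$, $y_0=m-1$ and $z_y=\alpha_{m-1}/\alpha_y$.
For $P\in\binom{[m-1]}{t+r-1}$ let $\overline P=[m-1]\setminus P$, an $r$-set.
Then $z(\overline P)$ is a constant multiple of $w(P)$, and
$$
|P\cap P'|=t-1+|\overline P\cap\overline{P'}|.
$$
The family $\cI=\{\overline H:H\in\cH\}$ satisfies \eqref{eq:compressed} since $\cF$ is shifted.
By Claim~\ref{cl:structure}, the family that Theorem~\ref{th:enlarge} associates with $\cI$ is $\{\overline P:P\in\cG\}$.
Sorting the sets $P$ according to whether they contain $m-1$, we find
$$
\frac{E_r}{E_{r-1}}=\frac{\alpha_{m-1}\,e_{t+r-2}(m-2)}{e_{t+r-1}(m-2)}.
$$

Suppose that $\delta_r<0$, which means $\alpha_mE_r<E_{r-1}$.
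We also have $\alpha_m<\alpha_{m-1}/\alpha_1\le z_y\le1$ for all $y\in Y$.
So the hypotheses of Theorem~\ref{th:enlarge} hold for some $\beta>\alpha_m$.
Taking complements in its conclusion, we obtain a $t$-intersecting $\cK\subset\cG$ that violates \eqref{eq:opt}.
\end{proof}

If $\cH=\emptyset$, then $\cG=\binom{[m-1]}{t+r-1}$ by Claim~\ref{cl:structure}.
By shiftedness $\cF$ contains $\binom{[m]}{t+r}$, and hence $\cF=\cA_r$.
So assume $\cH\ne\emptyset$; we shall reach a contradiction.

Let $\ell\ge1$ be the largest integer such that $\cF$ is invariant under all permutations of $[\ell]$.
We claim that
\begin{equation}
\label{eq:ell}
\ell\le m-3.
\end{equation}
Indeed, $[t+r-1]\in\cH$ by shiftedness.
If $\ell\ge m-2$, then $\binom{[m-2]}{t+r-1}\subset\cH$.
Every other $P\in\binom{[m-1]}{t+r-1}$ has $\overline P\subset[m-2]$.
So some $H\in\cH$ contains $\overline P$, and $|P\cap H|=t-1$.
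This would force $\cG=\emptyset$.

Put $J=[m]\setminus[\ell+1]$ and $e_j=e_j(\ell)$.
For $X\subset J$ define
$$
\langle a,X\rangle=\Bigl\{S\cup X:S\in\binom{[\ell]}a\Bigr\},\qquad
\langle a,X\rangle'=\langle a-1,X\rangle+(\ell+1).
$$
Each of these families is contained in $\cF$ or disjoint from it.
For $1\le a\le\ell$ let
$$
\cU_a=\{X:\langle a,X\rangle\subset\cF\},\qquad
\cV_a=\{X:\langle a,X\rangle'\subset\cF\},\qquad\cX_a=\cU_a\setminus\cV_a.
$$
Both $\cU_a$ and $\cV_a$ are up-sets in $2^J$, and $\cV_a\subset\cU_a$ by shiftedness.
As $\cF$ is not invariant under all permutations of $[\ell+1]$, some $\cX_a$ is non-empty.

\begin{claim}
\label{cl:push}
Let $X\in\cX_a$ and $A\in\langle a,X\rangle'$.

\smallskip
{\rm(i)} If $B\in\cF$ and $|A\cap B|<t$, then $B\in\langle b,X'\rangle$ with $a+b=\ell+t$, $X'\in\cX_b$ and $X\cap X'=\emptyset$.

\smallskip
{\rm(ii)} If $X'\in\cX_b$, $B\in\langle b,X'\rangle'$ and $|A\cap B|<t$, then $a+b=\ell+t$ and $X\cap X'=\emptyset$.
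\end{claim}

\begin{proof}
(i) For each $y\in[\ell]\setminus A$ the set $A_y=A-(\ell+1)+y$ is in $\cF$, so $|A_y\cap B|\ge t$.
This forces $y\in B$, $\ell+1\notin B$ and $|A_y\cap B|=t$.
In particular $[\ell]\subset A\cup B$, and $B\in\langle b,X'\rangle$ for some $b$ and $X'$.

Fix such a $y$.
If $x\in X\cap X'$, then $B-x+(\ell+1)\in\cF$ meets $A_y$ in only $t-1$ elements.
Hence $X\cap X'=\emptyset$ and $a+b-\ell=|A_y\cap B|=t$.
Finally, $B-y+(\ell+1)$ meets $A_y$ in $t-1$ elements, so it is not in $\cF$.
Thus $X'\in\cX_b$.

(ii) Replace $\ell+1$ in $B$ by an element of $[\ell]\setminus B$.
This does not increase $|A\cap B|$ and produces a member of $\langle b,X'\rangle\subset\cF$.
Now apply (i).
\end{proof}

\begin{claim}
\label{cl:half}
If $\cX_a\ne\emptyset$ then $2a=\ell+t$.
\end{claim}

\begin{proof}
Suppose that $b=\ell+t-a$ differs from $a$.
Note that $b\ge t$.
Add to $\cF$ all $\langle a,X\rangle'$ with $X\in\cX_a$, and remove all $\langle b,X'\rangle$ with $X'\in\cX_b$.
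By Claim~\ref{cl:push} the result is $t$-intersecting.
By optimality something has been removed, so $b\le\ell$ and $\cX_b\ne\emptyset$.
This exchange and the one with $a$ and $b$ interchanged give
$$
\alpha_{\ell+1}e_{a-1}w(\cX_a)\le e_bw(\cX_b),\qquad\alpha_{\ell+1}e_{b-1}w(\cX_b)\le e_aw(\cX_a).
$$

Put $u=\ell-a+1=b-t+1$, $v=\ell-b+1=a-t+1$ and $f(x)=x/(x+t-1)$.
Multiplying the two inequalities and using \eqref{eq:rho1} with $\alpha_1<1$, we get
$$
\alpha_{\ell+1}^2\le\frac{e_a}{e_{a-1}}\cdot\frac{e_b}{e_{b-1}}<\frac ua\cdot\frac vb=f(u)f(v).
$$
The function $f$ is increasing and concave for $x>0$, and $u+v=\ell-t+2\le2r$ by \eqref{eq:ell}.
Hence $f(u)f(v)\le f(r)^2$.
By \eqref{eq:alpha} we have $f(r)\le\alpha_m\le\alpha_{\ell+1}$, a contradiction.
\end{proof}

Thus $\ell=t+2s$ and $\cX_a\ne\emptyset$ for $a=t+s$.
Here $0\le s\le r-2$, because $a\le\ell\le m-3$.

A member of $\langle a,X\rangle'$ and a member of $\langle a,X'\rangle$ can be chosen with just $2a-1-\ell=t-1$ common elements in $[\ell+1]$.
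So every member of $\cV_a$ meets every member of $\cU_a$.
Lemma~\ref{lem:cube} with $y=\ell+2$ provides an intersecting $\cK\subset\cX_a$ with
\begin{equation}
\label{eq:K}
w(\cK)\ge\alpha_{\ell+2}\,w(\cX_a\setminus\cK).
\end{equation}
Add to $\cF$ all $\langle a,X\rangle'$ with $X\in\cK$, and remove all $\langle a,X\rangle$ with $X\in\cX_a\setminus\cK$.
By Claim~\ref{cl:push} the new family is $t$-intersecting.
Hence
$$
\alpha_{\ell+1}e_{a-1}w(\cK)\le e_aw(\cX_a\setminus\cK).
$$
As $\cX_a\ne\emptyset$, this shows that $w(\cX_a\setminus\cK)>0$.
With \eqref{eq:K} we get $\alpha_{\ell+1}\alpha_{\ell+2}e_{a-1}\le e_a$, that is, $\delta_{s+1}\le0$.
Since $s+1<r$, Proposition~\ref{prop:unimodal} yields $\delta_r<0$.
This contradicts Proposition~\ref{prop:delta}.

We have shown that every shifted optimal family is some $\cA_r$, with $r=0$ if $t=1$.
This proves \eqref{eq:main}.
For $t\ge2$ the description of the best $r$ follows from \eqref{eq:diff} and Proposition~\ref{prop:unimodal}.
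For $t=1$ we have $e_r(2r-1)\ge\alpha_{2r-1}e_{r-1}(2r-1)$ by double counting, so no $\delta_r$ is positive.

\medskip
It remains to treat optimal families that are not shifted.
We return to the ground set $[n]$ and use the usual connectivity argument (cf.\ \cite{AK1}).
For $|T|=t+2r$ write $\cA(T)=\{A\subset[n]:|A\cap T|\ge t+r\}$.
Finitely many shifts turn any optimal family into some $\cA_r$, so the following claim completes the proof.

\begin{claim}
Let $t\ge2$ or $r=0$.
If $\cF$ is $t$-intersecting and $S_{xy}(\cF)=\cA(T)$, then $\cF=\cA(T')$ for some $T'$ with $|T'|=|T|$.
\end{claim}

\begin{proof}
If $T$ contains both or neither of $x$ and $y$, then $\cF=\cA(T)$.
Otherwise $x\in T$ and $y\notin T$.
Consider the sets $Q\subset[n]\setminus\{x,y\}$ with $|Q\cap T|=t+r-1$.
For each of them exactly one of $Q+x$ and $Q+y$ is in $\cF$.
On all other sets the families $\cF$, $\cA(T)$ and $\cA(T-x+y)$ agree.

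Join $Q$ and $Q'$ if $|Q\cap Q'|=t-1$.
Adjacent sets are extended by the same element, since $\cF$ is $t$-intersecting.
Every $Q$ is adjacent to a subset of $T-x$.
Via complements, these subsets span the Kneser graph on the $r$-subsets of a $(t+2r-1)$-set, which is connected.
So all $Q$ are extended by the same element, and $\cF$ is $\cA(T)$ or $\cA(T-x+y)$.
\end{proof}

\section{The proofs of Corollary \ref{cor:hamming} and Proposition \ref{prop:ex}}
\label{sec:6}

\begin{proof}[Proof of Corollary \ref{cor:hamming}]
We use the standard compression for sequences (cf.\ \cite{FF}).
Fix a position $i$ and a symbol $c\ne1$.
Replace each $\mathbf x\in C$ with $x_i=c$ by the sequence $\mathbf x'$ having $1$ in this position, unless $\mathbf x'$ is already in $C$.

The number of agreements of two sequences can drop only if one of them, $\mathbf x$, is replaced, while the other, $\mathbf y$, has $y_i=c$ and stays.
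Then $\mathbf y'\in C$, and $\mathbf x'$ agrees with $\mathbf y$ as often as $\mathbf x$ agrees with $\mathbf y'$.
So the hypothesis is preserved.
Repeating this operation, we may assume that $C$ is closed under changing any entry to $1$.

Let $\mathbf x,\mathbf y\in C$.
Change to $1$ all entries of $\mathbf x$ with $x_i=y_i\ne1$.
The resulting member of $C$ agrees with $\mathbf y$ exactly where $x_i=y_i=1$.
Hence the sets $\{i:x_i=1\}$, $\mathbf x\in C$, form a $t$-intersecting family $\cF$.
With $p_i=1/q_i$, Theorem~\ref{th:main} gives
$$
|C|\le q_1\cdots q_n\,\mu_{\mathbf p}(\cF)\le q_1\cdots q_n\max_r\mu_{\mathbf p}(\cA_r)=\max_r|C_r|.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Put $K_s=|\cA_s\cap2^{[m]}|$.
Inside $2^{[m]}$, the family $\cB$ omits $L$ members of $\cA_r$ and gains the set $Y$.
It also contains the $L$ sets $Y+x$ with $x>m$.
Thus $|\cB\cap\cD|=K_r+1$.

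Since $\cD$ is shifted, it is enough to compare $\cB$ with the families $\cA_s$ themselves.
For $s\ge r$, all members of $\cA_s\cap\cD$ are subsets of $[m]$ of size at least $t+r$, so there are at most $K_r$ of them.
By \eqref{eq:diff} with unit weights, $K_0<\dots<K_r$ and $K_r-K_{r-1}=\frac{t-1}r\binom{m-2}{r-1}$.
So for $s<r$,
$$
|\cA_s\cap\cD|\le K_r-\frac{t-1}r\binom{m-2}{r-1}+L\,2^{t+r-1}.
$$
For fixed $t$ the subtracted term is $(4-o(1))^r$ and the last term is $(2+o(1))^r$.
Hence $|\cA_s\cap\cD|<K_r$ for large $r$.
\end{proof}

The theorem of \cite{AK1} concerns a single layer.
Our argument does not give its weighted version, because Lemma~\ref{lem:cube} uses the whole power set.
We end with this question.

\begin{problem}
Suppose that $\frac12\ge p_1\ge\dots\ge p_n>0$ and $k\le p_1+\dots+p_n$.
Is the maximum of $\mu_{\mathbf p}(\cF)$ over $t$-intersecting families $\cF\subset\binom{[n]}k$ always attained by some $\cA_r\cap\binom{[n]}k$?
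\end{problem}

\end{document}
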